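\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\begin{center}
{\Large A Spatial Stochastic Epidemic Model:\\[0.2cm]
A Short Proof of the Central Limit Theorem}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{\large Abstract}\end{center}
We study the SIR epidemic of Bowong, Emakoua and Pardoux, in which $N$ individuals diffuse on the two-dimensional torus and infect their neighbours. We give a short proof of their central limit theorem, and of the law of large numbers on which it rests. The drift of the empirical measure turns out to be a smooth map on a Sobolev space of index slightly below $-1$, and the noise, once convolved with the heat semigroup, converges in that same space. Taylor's formula and Gronwall's lemma then give the result, with no tightness criterion and no identification of limit points. Moving and motionless populations are treated together. The fluctuations converge in $D(\R_+,H^{-\sigma})$ for every $\sigma>1$ when the contact kernel is $C^2$. For a moving population, the original theorem required $\sigma>2$ and a $C^3$ kernel.

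\medskip
\noindent\textit{\textbf{Keywords}}: Spatial SIR model; Empirical measure; Gaussian fluctuations; Stochastic convolution; Delta method.

\section{Introduction}

In a large homogeneous population, a stochastic epidemic stays close to the solution of an ODE, and its fluctuations are Gaussian (see Britton and Pardoux \cite{BP}). The proof, which goes back to Kurtz (see \cite[Chapter 11]{EK}), is short: the noise converges, the drift is differentiable, and Gronwall's lemma does the rest. Bowong, Emakoua and Pardoux \cite{BEP} obtained the corresponding theorems for a population spread over a continuous space, by a much longer argument. We show that the short proof applies to their model, once the right state space is chosen.

The model is the following. Let $\gamma\ge0$ and $\alpha,\beta>0$. At time $t$, individual $i\in\{1,\dots,N\}$ has a state $E^i_t\in\{S,I,R\}$ and a position $X^i_t=X^i_0+\sqrt{2\gamma}B^i_t$ on $\T=\R^2/\Z^2$, where the $B^i$ are independent standard Brownian motions. The pairs $(X^i_0,E^i_0)$ are i.i.d.\ with law $\nu_0$, and independent of the $B^i$. Contacts are governed by the kernel $K(x,y)=k(d^2_{\T}(x,y))$, where $k:\R_+\to\R_+$ satisfies
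\begin{equation}\label{range}
k(0)>0,\qquad k=0\ \text{ on }[1/4,\infty).
\end{equation}
The second condition says that the range of contact does not wrap around the torus, which is the meaning of condition (1.1) in \cite{BEP}. There are two kinds of transition.
\begin{itemize}
\item If $E^i_t=S$, it jumps to $I$ at rate
$\displaystyle\beta\sum_{i'=1}^N\frac{K(X^i_t,X^{i'}_t)}{\sum_{l=1}^NK(X^l_t,X^{i'}_t)}1_{\{E^{i'}_t=I\}}$.
\item If $E^i_t=I$, it jumps to $R$ at rate $\alpha$.
\end{itemize}
The systems corresponding to different $N$ are realized on one probability space, in an arbitrary way. We work with the empirical measure on $\T\times\{S,I,R\}$,
\[
\nu^N_t=\frac1N\sum_{i=1}^N\delta_{(X^i_t,E^i_t)}=(\mu^{S,N}_t,\mu^{I,N}_t,\mu^{R,N}_t),
\qquad \mu^N_t=\mu^{S,N}_t+\mu^{I,N}_t+\mu^{R,N}_t .
\]

\noindent\textbf{Assumption (H0):} the law $\mu_0$ of $X^1_0$ has a density $g\ge\delta_1>0$.

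\medskip
This assumption is in force everywhere. The setting of \cite{BEP} is the special case where $g$ is also bounded, $k$ is non-increasing, and $\nu_0=((1-p1_A)g\,dx,\;p1_Ag\,dx,\;0)$ for a Borel set $A$ and $0<p\le1$.

It is shown in \cite{BEP} that $(\mu^{S,N},\mu^{I,N},\mu^N)$ has a deterministic limit $(\mu^S,\mu^I,\mu)$ when $k$ is Lipschitz. The main theorem of that paper concerns
\[
U^N=\sqrt N(\mu^{S,N}-\mu^S),\qquad V^N=\sqrt N(\mu^{I,N}-\mu^I),\qquad Z^N=\sqrt N(\mu^N-\mu).
\]
It states that for $\gamma>0$, $k\in C^3$ and $2<\sigma<3$, the pair $(U^N,V^N)$ converges in law in $D(\R_+,H^{-\sigma})^2$ to the solution of a linear stochastic PDE. A separate theorem covers $\gamma=0$, $k\in C^2$ and $1<\sigma<2$. The proofs establish tightness and identify the limit points, successively for the initial fluctuations, the empirical measures, the martingales, $Z^N$ and $(U^N,V^N)$. They also require the convergence of several random operators. Emakoua \cite{Em} follows the same plan on $\R^d$, and Hauray, Pardoux and Vuong \cite{HPV} prove a central limit theorem for a related model in which the motions interact.

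We prove a single theorem, for $\gamma\ge0$, $k\in C^2$ and all $\sigma>1$. It rests on two observations about $H^{-s}$ for $1<s\le5/4$.
\begin{itemize}
\item Convolution with $K$ maps $H^{-s}$ into the Banach algebra $H^s$. Hence the infection term is a $C^\infty$ map on an open set of distributions (Lemma \ref{smooth}). This is not available for $s>2$, since a $C^3$ kernel need not gain $2s$ derivatives.
\item For $\gamma>0$ the driving martingale does not live in $H^{-s}$, but its convolution with the heat semigroup does, locally uniformly in time. This follows from a scalar estimate on each Fourier mode (Proposition \ref{tail}).
\end{itemize}
The second point is the only moment estimate needed for the particle system. The only central limit theorem that we quote is the one for martingales in $\R^d$, and one application of it handles the initial sample and all the noises jointly.

The individual techniques are classical. Besides the scheme of Kurtz, the idea of getting mean-field fluctuations by differentiating with respect to the input goes back to Tanaka \cite{Ta}, see also \cite{CDFM}. Mild equations and estimates on Fourier modes were used for reaction-diffusion particle systems by Kotelenez \cite{Ko} and Blount \cite{Bl}. Bechtold and Coppini \cite{BC} derive a law of large numbers for interacting diffusions from a mild equation. The splitting of time in Proposition \ref{tail} is the usual way to bound the maximum of an Ornstein--Uhlenbeck process. Our contribution is the choice of a space in which these tools are enough.

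Section \ref{prel} collects the standard facts that we use. Section \ref{secLLN} proves the law of large numbers and Section \ref{secCLT} the central limit theorem. In Section \ref{secBEP} we read off the theorems of \cite{BEP}. No result of that paper is used in the proofs.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item[--] $(a,\varphi)$ is the action of a measure or a distribution $a$ on a function $\varphi$. For a signed measure $a$ on $\T$, $|a|_{TV}$ is its total variation and $Ka(x)=\int K(x,y)\,a(dy)$.
\item[--] $\|\varphi\|_L=\|\varphi\|_\infty+\operatorname{Lip}(\varphi)$, and $|a|_F=\sup\{|(a,\varphi)|:\|\varphi\|_L\le1\}$ is the Fortet norm.
\item[--] Measures, distributions and functions on $\T\times\{S,I,R\}$ are written as triples $v=(v^S,v^I,v^R)$ and $\Phi=(\varphi_S,\varphi_I,\varphi_R)$. We put $\bar v=v^S+v^I+v^R$. The pairing and the norms $|\cdot|_F$, $|\cdot|_{TV}$ are summed over the components. $\cP$ is the set of probability measures on $\T\times\{S,I,R\}$.
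\item[--] $\Rightarrow$ is convergence in law, and $D$ carries the Skorokhod topology.
\item[--] $T>0$ is arbitrary. Constants $C$ may depend on $T$, on the model and on the fixed exponents, but never on $N$ or on the Fourier mode.
\end{itemize}

\section{Preliminaries}\label{prel}

\begin{dfn}[Sobolev spaces]
The functions $e_n(x)=\cos(2\pi n\cdot x)+\sin(2\pi n\cdot x)$, $n\in\Z^2$, form an orthonormal basis of $L^2(\T)$. For $\sigma\in\R$, $H^\sigma$ is the space of distributions $a$ such that $\|a\|^2_{H^\sigma}=\sum_n(1+|n|^2)^\sigma(a,e_n)^2<\infty$.
\end{dfn}

\textbf{We fix $1<s\le5/4$ and put $\HH=(H^{-s})^3$.} For $j=(n,\epsilon)\in\Z^2\times\{S,I,R\}$, let $\Phi_j$ be the triple whose component $\epsilon$ is $e_n$ and whose other components vanish. Put $w_j=1+|n|^2$ and $\lambda_j=4\pi^2\gamma|n|^2$. Then $\gamma\Delta\Phi_j=-\lambda_j\Phi_j$, $\|\Phi_j\|_\infty\le\sqrt2$, and $\sum_jw_j^{-\sigma}<\infty$ for $\sigma>1$. The norm of $\HH$, and that of a path in $\HH$, are
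\[
\|v\|^2=\sum_jw_j^{-s}(v,\Phi_j)^2,\qquad \|y\|_T=\sup_{0\le t\le T}\|y_t\|.
\]
Let $\Pi_m$ be the projection on the finitely many modes with $w_j\le m$. In particular $\Pi_0=0$.

The heat semigroup $\Upsilon(t)=e^{\gamma t\Delta}$ is a strongly continuous contraction semigroup on each $H^\sigma$. Being an average of translations, it also contracts $|\cdot|_F$ and $|\cdot|_{TV}$, and it preserves upper and lower bounds on densities.

\begin{prp}[see \cite{Ad,Tay}]\label{alg}
$H^s$ is compactly embedded in $C(\T)$, and it is a Banach algebra: $\|uu'\|_{H^s}\le C\|u\|_{H^s}\|u'\|_{H^s}$.
\end{prp}

\begin{lem}\label{topo}
For a sequence of signed measures bounded in total variation, weak convergence, convergence for $|\cdot|_F$ and convergence in $H^{-s}$ are equivalent. In particular $(\cP,|\cdot|_F)$ is compact.
\end{lem}
\begin{proof}
The unit balls of $\|\cdot\|_L$ and of $H^s$ are relatively compact in $C(\T)$, and each spans a dense subspace.
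\end{proof}

\begin{prp}[Bernstein's inequality, see {\cite[Lemma 2.1]{vdG}} and \cite{DZ}]\label{bern}
Let $Y$ be a real square-integrable martingale started at $0$, with jumps bounded by $a$ and predictable bracket $\langle Y\rangle\le\vartheta$, where $a,\vartheta$ are constants. Then for $x>0$,
\[
\PP\big(\sup_t|Y_t|>x\big)\le2\exp\Big(-\frac{x^2}{2(ax+\vartheta)}\Big).
\]
Hence $\E\sup_t|Y_t|^q$ is bounded in terms of $a,\vartheta,q$ only.
\end{prp}

\begin{prp}[{\cite[Theorem 7.1.4]{EK}}]\label{fclt}
Let $Y^N$ be square-integrable martingales in $\R^d$ started at $0$. Assume that the jumps of $Y^N$ and of the matrix $\langle Y^N\rangle$ are bounded by constants which tend to $0$, and that $\langle Y^N\rangle_t\to\Sigma(t)$ in probability for each $t$, with $\Sigma$ continuous and deterministic. Then $Y^N$ converges in law in $D$ to the continuous centered Gaussian process with independent increments and covariance matrix $\Sigma(t)$.
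\end{prp}

The Skorokhod distance satisfies $d(y,y')\le\|y-y'\|_T+e^{-T}$, and Skorokhod convergence to a continuous path is locally uniform (see \cite[Chapter 3]{EK}). So Theorems 3.2, 3.1 and 2.7 of \cite{Bi} take the following form.

\begin{prp}\label{weak}
Consider random elements of $D(\R_+,\HH)$.
\begin{enumerate}
\item[1)] Assume that $Y^{N,m}\Rightarrow Y^{\infty,m}$ for each $m$, that $Y^{\infty,m}\Rightarrow Y$, and that for all $T,\varepsilon>0$, $\lim_m\limsup_N\PP(\|Y^{N,m}-Y^N\|_T>\varepsilon)=0$. Then $Y^N\Rightarrow Y$.
\item[2)] If $Y^N\Rightarrow Y$ and $\|\widetilde Y^N-Y^N\|_T\to0$ in probability for all $T$, then $\widetilde Y^N\Rightarrow Y$.
\item[3)] If $Y^N\Rightarrow Y$, $Y$ is continuous, and $\Lambda:D(\R_+,\HH)\to D(\R_+,\HH)$ is measurable and continuous for locally uniform convergence, then $\Lambda Y^N\Rightarrow\Lambda Y$.
\end{enumerate}
\end{prp}

\section{Law of Large Numbers}\label{secLLN}

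We obtain the convergence of $\nu^N$ in three steps.
\begin{itemize}
\item We write $\nu^N$ as the solution of a deterministic equation perturbed by a noise $N^{-1/2}\xi^N$.
\item We bound $\xi^N$ in $\HH$.
\item We deduce that $(\nu^N)_N$ is almost surely a Cauchy sequence, which also constructs the limit.
\end{itemize}
In this section we only need the following.

\medskip
\noindent\textbf{Assumption (H1):} $k$ is Lipschitz. Hence so is $K$.

\subsection{Evolution equation of $\nu^N$}

For $v\in\cP$, the continuous function $K\bar v$ is positive on the support of $\bar v$, because $k(0)>0$. We may therefore define
\begin{gather}
\Gamma(v)=v^S\,K\Big(\frac{v^I}{K\bar v}\Big),\qquad
b(v)=\big(-\beta\Gamma(v),\ \beta\Gamma(v)-\alpha v^I,\ \alpha v^I\big),\label{drift}\\
Q(v,\Phi)=2\gamma\,(v,|\nabla\Phi|^2)+\beta\,\big(\Gamma(v),(\varphi_I-\varphi_S)^2\big)+\alpha\,\big(v^I,(\varphi_R-\varphi_I)^2\big).\label{Q}
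\end{gather}
By symmetry of $K$, the nonnegative measure $\Gamma(v)$ has mass $(v^I,Kv^S/K\bar v)\le1$. Thus, for all $v\in\cP$,
\begin{equation}\label{bounds}
|b(v)|_{TV}\le2(\alpha+\beta),\qquad Q(v,\Phi_j)\le C(1+\lambda_j).
\end{equation}

Let $\Phi$ be of class $C^2$. Infections take place in $dx$ at rate $N\beta\Gamma(\nu^N_t)(dx)$, and add $(\varphi_I-\varphi_S)(x)/N$ to $(\nu^N_t,\Phi)$. Recoveries take place at rate $N\alpha\mu^{I,N}_t(dx)$, and add $(\varphi_R-\varphi_I)(x)/N$. It\^o's formula gives
\begin{equation}\label{ito}
(\nu^N_t,\Phi)=(\nu_0,\Phi)+\int_0^t\big[\gamma(\nu^N_r,\Delta\Phi)+(b(\nu^N_r),\Phi)\big]dr+\frac1{\sqrt N}M^N_t(\Phi).
\end{equation}
Here $M^N(\Phi)$ is the sum of its initial value $\sqrt N(\nu^N_0-\nu_0,\Phi)$, of the Brownian integral $\sqrt{2\gamma/N}\sum_i\int_0^t\nabla\Phi(X^i_r,E^i_r)\cdot dB^i_r$, and of the compensated jumps of $\sqrt N(\nu^N,\Phi)$.

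The initial value can be absorbed in the martingale, by revealing the individuals one at a time before time $0$. Put
\[
M^N_t(\Phi)=\frac1{\sqrt N}\sum_{1\le i\le N(1+t)}\big[\Phi(X^i_0,E^i_0)-(\nu_0,\Phi)\big],\qquad -1\le t\le0,
\]
and let the filtration at such a time be generated by the pairs which appear in the sum. Then $M^N(\Phi)$ is a square-integrable martingale on $[-1,\infty)$, started at $0$ and linear in $\Phi$. Its jumps are bounded by $2\|\Phi\|_\infty/\sqrt N$, and
\begin{equation}\label{bracket}
\langle M^N(\Phi)\rangle_t=\frac{\lfloor N(1+(t\wedge0))\rfloor}{N}\Var_{\nu_0}(\Phi)+\int_0^{t\vee0}Q(\nu^N_r,\Phi)\,dr .
\end{equation}

Write $M^{N,j}=M^N(\Phi_j)$. For $t\ge0$ define $\xi^N_t=\sum_j\xi^{N,j}_t\Phi_j$, where
\begin{equation}\label{xi}
\xi^{N,j}_t=e^{-\lambda_jt}M^{N,j}_0+\int_0^te^{-\lambda_j(t-r)}dM^{N,j}_r
=M^{N,j}_t-\lambda_j\int_0^te^{-\lambda_j(t-r)}M^{N,j}_r\,dr .
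\end{equation}
Variation of constants in \eqref{ito}, for each $\Phi=\Phi_j$, yields
\begin{equation}\label{mildN}
\nu^N_t=\Upsilon(t)\nu_0+\int_0^t\Upsilon(t-r)b(\nu^N_r)\,dr+\frac1{\sqrt N}\xi^N_t .
\end{equation}

\subsection{Estimate of the noise $\xi^N$}

\begin{prp}\label{tail}
Fix $q>2/(s-1)$, so that $q>8$. Then $\xi^N\in D(\R_+,\HH)$ a.s., and
\[
\sup_N\E\|\xi^N\|_T^q<\infty,\qquad \lim_{m\to\infty}\sup_N\E\|\xi^N-\Pi_m\xi^N\|^q_T=0 .
\]
\end{prp}

\begin{proof}
Fix $j$ and $u\in[0,T]$, and consider the martingale
\[
Y_t=\int_{-1}^te^{-\lambda_j(u-(r\vee0))}dM^{N,j}_r,\qquad -1\le t\le u .
\]
Its jumps are bounded by $2\sqrt2$. By \eqref{bounds} and \eqref{bracket},
\[
\langle Y\rangle_u\le2+C(1+\lambda_j)\int_0^ue^{-2\lambda_j(u-r)}dr\le2+C(T+\tfrac12).
\]
Proposition \ref{bern} gives $\E\sup_{t\le u}|Y_t|^q\le C$. For $0\le t\le u$ we have $\xi^{N,j}_t=e^{\lambda_j(u-t)}Y_t$, so that $|\xi^{N,j}_t|\le e|Y_t|$ if $\lambda_j(u-t)\le1$. Cut $[0,T]$ into $\lfloor\lambda_jT\rfloor+1$ equal intervals, and take for $u$ the right end of each of them. Summing over the intervals,
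\begin{equation}\label{mode}
\E\sup_{t\le T}|\xi^{N,j}_t|^q\le C(1+\lambda_jT)\le Cw_j .
\end{equation}
By Minkowski's inequality in $L^{q/2}$, for every $m\ge0$,
\begin{equation}\label{mink}
\Big\|\sum_{w_j>m}w_j^{-s}\sup_{t\le T}|\xi^{N,j}_t|^2\Big\|_{L^{q/2}}\le C\sum_{w_j>m}w_j^{-s+2/q}.
\end{equation}
The series on the right converges, since $s-2/q>1$. The sum on the left dominates $\|\xi^N-\Pi_m\xi^N\|_T^2$, which gives both estimates. It also shows that $\xi^N$ is a.s.\ the locally uniform limit of the c\`adl\`ag paths $\Pi_m\xi^N$.
\end{proof}

\subsection{Convergence of $(\nu^N)_{N\ge1}$}

Let $\mu_t=\Upsilon(t)\mu_0$ be the law of $X^1_t$. By (H0),
\[
K\mu_t\ge2c,\qquad\text{where }\ 2c=\delta_1\int_{\T}K(0,y)\,dy>0 .
\]
Put $\cP_c=\{v\in\cP:K\bar v\ge c\}$. This set is closed in $\cP$, hence complete for $|\cdot|_F$.

\begin{lem}\label{lip}
The maps $\Gamma$ and $b$ are Lipschitz on $\cP_c$ for the norm $|\cdot|_F$.
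\end{lem}

\begin{proof}
For signed measures $a,a'$ and Lipschitz functions $u,u'$, we have
\begin{gather}
\|Ka\|_\infty\le C|a|_F,\qquad\|Ka\|_L\le C|a|_{TV},\label{l1}\\
|ua-u'a'|_F\le\|u\|_L|a-a'|_F+\|u-u'\|_\infty|a'|_{TV}.\label{l2}
\end{gather}
Let $v_1,v_2\in\cP_c$ and $d=|v_1-v_2|_F$. By \eqref{l1}, the functions $u_l=1/K\bar v_l$ satisfy $\|u_l\|_L\le C$ and $\|u_1-u_2\|_\infty\le Cd$. The measures $a_l=u_lv^I_l$ have mass at most $1/c$, and $|a_1-a_2|_F\le Cd$ by \eqref{l2}. Applying \eqref{l1} and \eqref{l2} again to $\Gamma(v_l)=(Ka_l)v^S_l$ gives $|\Gamma(v_1)-\Gamma(v_2)|_F\le Cd$.
\end{proof}

\begin{thm}\label{LLN}
Let $\gamma\ge0$, and assume (H0) and (H1). There is a unique $\nu=(\mu^S,\mu^I,\mu^R)\in C(\R_+,\cP)$ such that, for all $\Phi$ of class $C^2$ and all $t\ge0$,
\begin{equation}\label{pde}
(\nu_t,\Phi)=(\nu_0,\Phi)+\int_0^t\big[\gamma(\nu_r,\Delta\Phi)+(b(\nu_r),\Phi)\big]dr .
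\end{equation}
It satisfies $\bar\nu_t=\mu_t$. Almost surely, for every $T$,
\[
\sup_{t\le T}|\nu^N_t-\nu_t|_F\to0\qquad\text{and}\qquad\|\nu^N-\nu\|_T\to0 .
\]
\end{thm}

\subsubsection{\textit{Proof of Theorem \ref{LLN}}}

Consider on $[0,T]$ the equation with input $\zeta$
\begin{equation}\label{mild}
v_t=\Upsilon(t)\nu_0+\int_0^t\Upsilon(t-r)b(v_r)\,dr+\zeta_t .
\end{equation}
For $\zeta=0$ it is equivalent to \eqref{pde}, by variation of constants and the density of trigonometric polynomials in $C^2$. The components of $b$ add up to zero, so $\bar v_t=\mu_t+\bar\zeta_t$. By \eqref{l1}, a $\cP$-valued solution therefore stays in $\cP_c$ as soon as $\sup_{t\le T}|\zeta_t|_F$ is small enough. If $v,v'$ are $\cP_c$-valued solutions with inputs $\zeta,\zeta'$, Lemma \ref{lip} and Gronwall's lemma give
\begin{equation}\label{stab}
\sup_{t\le T}|v_t-v'_t|_F\le C\sup_{t\le T}|\zeta_t-\zeta'_t|_F .
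\end{equation}
This proves uniqueness.

By \eqref{mildN}, $\nu^N$ solves \eqref{mild} with $\zeta^N=N^{-1/2}\xi^N$. Proposition \ref{tail} gives $\sum_N\E\|\zeta^N\|^q_T<\infty$, so $\|\zeta^N\|_T\to0$ a.s. Fix such an outcome. From \eqref{mildN} and \eqref{bounds}, $\zeta^N_t$ is a signed measure with $|\zeta^N_t|_{TV}\le2+2(\alpha+\beta)T$. Lemma \ref{topo}, applied along an arbitrary sequence of times $t_N\le T$, shows that $\sup_{t\le T}|\zeta^N_t|_F\to0$.

Hence $\nu^N$ is $\cP_c$-valued for large $N$, and by \eqref{stab} it is a Cauchy sequence for uniform convergence. By Lemma \ref{lip}, its limit $\nu$ solves \eqref{mild} with $\zeta=0$. Each $(\nu_t,\Phi_j)$ is then continuous in $t$, so $\nu\in C([0,T],\cP)$. By uniqueness, $\nu$ does not depend on the outcome, and the limits obtained for different $T$ agree. Convergence for $\|\cdot\|_T$ follows from Lemma \ref{topo} as above.\qed

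\section{Central Limit Theorem}\label{secCLT}

We now turn to $\eta^N=\sqrt N(\nu^N-\nu)$. Its first two components are $U^N$ and $V^N$, and $\bar\eta^N=Z^N$. Subtracting from \eqref{mildN} the equation of $\nu$, we get
\begin{equation}\label{etaN}
\eta^N_t=\xi^N_t+\int_0^t\Upsilon(t-r)\,\sqrt N\big[b(\nu^N_r)-b(\nu_r)\big]dr .
\end{equation}
To pass to the limit we need two facts:
\begin{itemize}
\item $b$ is differentiable in $\HH$;
\item $\xi^N$ converges in law in $D(\R_+,\HH)$.
\end{itemize}
From now on we strengthen (H1) as follows.

\medskip
\noindent\textbf{Assumption (H2):} $k\in C^2(\R_+)$.

\subsection{Smoothness of the drift}

As in \cite{BEP}, introduce the operators
\[
G^I_t\varphi=\varphi\,K\Big(\frac{\mu^I_t}{K\mu_t}\Big),\qquad
G^S_t\varphi=\frac{K(\varphi\mu^S_t)}{K\mu_t},\qquad
G^{S,I}_t\varphi=K\Big(\frac{K(\varphi\mu^S_t)}{(K\mu_t)^2}\,\mu^I_t\Big).
\]

\begin{lem}\label{smooth}
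Formula \eqref{drift} defines $C^\infty$ maps $\Gamma:\mathcal O\to H^{-s}$ and $b:\mathcal O\to\HH$ on an open set $\mathcal O\subset\HH$ which contains $\cP_c$. For $h\in\HH$,
\begin{equation}\label{deriv}
D\Gamma(\nu_t)h=(G^I_t)^*h^S+(G^S_t)^*h^I-(G^{S,I}_t)^*\bar h .
\end{equation}
\end{lem}

\begin{proof}
The map $\Gamma$ is composed of three operations.
\begin{itemize}
\item[--] The linear map $K:H^{-s}\to H^s$, which is bounded by Lemma \ref{kernel} in the Appendix.
\item[--] The product $H^s\times H^{-s}\to H^{-s}$, defined by $(ua,\varphi)=(a,u\varphi)$. It is bilinear, and bounded by Proposition \ref{alg}.
\item[--] The inversion $u\mapsto1/u$. As in any Banach algebra, it is $C^\infty$ on the open set of invertible elements of $H^s$.
\end{itemize}
On measures and continuous functions these operations have their usual meaning. So $\Gamma$ and $b$ are $C^\infty$ on the open set $\mathcal O=\{v\in\HH:K\bar v\text{ is invertible in }H^s\}$, and agree with their earlier definition on $\mathcal O\cap\cP$. If $v\in\cP_c$, then $K\bar v$ is a positive $C^2$ function, so $1/K\bar v\in C^2\subset H^s$ and $v\in\mathcal O$. Finally, the product rule gives
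\[
D\Gamma(v)h=h^SK\Big(\frac{v^I}{K\bar v}\Big)+v^SK\Big(\frac{h^I}{K\bar v}\Big)-v^SK\Big(\frac{K\bar h}{(K\bar v)^2}\,v^I\Big).
\]
Take $v=\nu_t$, test against $\varphi\in H^s$, and use $(a,Ka')=(a',Ka)$. This is \eqref{deriv}.
\end{proof}

\subsection{Convergence of $(\xi^N)_{N\ge1}$}

Let $\eta_0$ be a centered Gaussian random distribution, and $W=(W^1,W^2,W^3)$ a continuous centered Gaussian martingale started at $0$ and independent of $\eta_0$, such that
\begin{equation}\label{gauss}
\E(\eta_0,\Phi)^2=\Var_{\nu_0}(\Phi),\qquad\langle(W,\Phi)\rangle_t=\int_0^tQ(\nu_r,\Phi)\,dr .
\end{equation}
Both expressions are nonnegative quadratic forms in $\Phi$, so the coordinates $(\eta_0,\Phi_j)$ and $(W,\Phi_j)$ exist by Kolmogorov's extension theorem. We have $\E(\eta_0,\Phi_j)^2\le2$, so $\eta_0\in\HH$. By Doob's inequality and \eqref{bounds}, $\E\sup_{t\le T}(W_t,\Phi_j)^2\le C(1+\lambda_j)$. Hence $W$ is a continuous square-integrable martingale in $(H^{-\sigma})^3$ for $\sigma>2$, and for $\sigma>1$ if $\gamma=0$. For these $\sigma$, \eqref{gauss} extends by density to all $\Phi\in(H^\sigma)^3$.

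Put $M^j_t=(\eta_0+W_t,\Phi_j)$. Define $\xi^j$ from $M^j$ by formula \eqref{xi}, and let $\xi=\sum_j\xi^j\Phi_j$.

\begin{prp}\label{noise}
We have $\xi\in C(\R_+,\HH)$ a.s., and $\xi^N\Rightarrow\xi$ in $D(\R_+,\HH)$.
\end{prp}

\begin{proof}
Let $\Phi$ be smooth. By Theorem \ref{LLN}, Lemma \ref{lip} and dominated convergence, the bracket \eqref{bracket} converges a.s.\ to
\[
(1+(t\wedge0))\Var_{\nu_0}(\Phi)+\int_0^{t\vee0}Q(\nu_r,\Phi)\,dr .
\]
The mixed brackets converge by polarization. The jumps of the martingales are $O(N^{-1/2})$, and those of the brackets are $O(N^{-1})$. So, for fixed $m$, Proposition \ref{fclt} applies to $(M^{N,j})_{w_j\le m}$ on $[-1,\infty)$. The limit is continuous and Gaussian with independent increments, hence its restriction to $\R_+$ has the law of $(M^j)_{w_j\le m}$. The last expression in \eqref{xi} is a continuous function of the path $M^{N,j}$ for locally uniform convergence. By Proposition \ref{weak}, 3), $\Pi_m\xi^N\Rightarrow\Pi_m\xi$.

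By Fatou's lemma, \eqref{mode} passes to $\xi^j$, and so \eqref{mink} holds for $\xi$ too. Thus $\Pi_m\xi\to\xi$ locally uniformly a.s., and $\xi$ is continuous. Propositions \ref{tail} and \ref{weak}, 1) now give $\xi^N\Rightarrow\xi$.
\end{proof}

\subsection{Convergence of $(U^N,V^N,Z^N)_{N\ge1}$}

Our main result is the following.

\begin{thm}\label{CLT}
Let $\gamma\ge0$, and assume (H0) and (H2). For every $\sigma>1$, $(U^N,V^N,Z^N)$ converges in law in $D(\R_+,(H^{-\sigma})^3)$ to a centered Gaussian process $(U,V,Z)\in C(\R_+,(H^{-\sigma})^3)$. With $\eta_0$ and $W$ as in \eqref{gauss}, and $(U_0,V_0,Z_0)=(\eta^S_0,\eta^I_0,\bar\eta_0)$, it satisfies in the sense of distributions
\begin{align}
U_t&=U_0+\int_0^t\Big[\gamma\Delta U_r+\beta(G^{S,I}_r)^*Z_r-\beta(G^I_r)^*U_r-\beta(G^S_r)^*V_r\Big]dr+W^1_t,\label{U}\\
V_t&=V_0+\int_0^t\Big[\gamma\Delta V_r-\beta(G^{S,I}_r)^*Z_r+\beta(G^I_r)^*U_r+\beta(G^S_r)^*V_r-\alpha V_r\Big]dr+W^2_t,\label{V}\\
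Z_t&=Z_0+\int_0^t\gamma\Delta Z_r\,dr+\overline W_t .\label{Zeq}
\end{align}
It is the only solution of this system in $C(\R_+,(H^{-5/4})^3)$.
\end{thm}

\subsubsection{\textit{Proof of Theorem \ref{CLT}}}

Since $H^{-s}$ is continuously embedded in $H^{-\sigma}$ for $s\le\sigma$, and $s\in(1,5/4]$ is arbitrary, it is enough to work in $\HH$.

\medskip
\noindent\emph{1. The linear equation.} By Lemma \ref{smooth}, $r\mapsto Db(\nu_r)$ is continuous in operator norm. For $y\in D(\R_+,\HH)$ put
\[
(\mathcal Ay)_t=\int_0^t\Upsilon(t-r)Db(\nu_r)y_r\,dr .
\]
The path $\mathcal Ay$ is continuous, and $\|\mathcal A^\ell y\|_T\le(CT)^\ell\|y\|_T/\ell!$. So the equation $y=x+\mathcal Ay$ has the unique solution $y=\Lambda x$, where $\Lambda=\sum_{\ell\ge0}\mathcal A^\ell$. The map $\Lambda$ is linear and measurable, it preserves continuity, and $\|\Lambda x\|_T\le C\|x\|_T$. By Propositions \ref{noise} and \ref{weak}, 3),
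\[
\Lambda\xi^N\Rightarrow\eta:=\Lambda\xi ,
\]
and $\eta$ is continuous, centered and Gaussian. By variation of constants in each mode, the equation $\eta=\xi+\mathcal A\eta$ is equivalent to
\[
\eta_t=\eta_0+\int_0^t\big[\gamma\Delta\eta_r+Db(\nu_r)\eta_r\big]dr+W_t .
\]
In view of \eqref{drift} and \eqref{deriv}, this is the system \eqref{U}--\eqref{Zeq} for $(U,V,Z)=(\eta^S,\eta^I,\bar\eta)$. Taking $s=5/4$ gives the uniqueness statement.

\medskip
\noindent\emph{2. The linearization error.} The set $\{\nu_t:t\le T\}$ is a compact subset of $\mathcal O$. So there is $\varepsilon>0$ such that its closed $\varepsilon$-neighbourhood lies in $\mathcal O$, and $Db$, $D^2b$ are bounded on that neighbourhood. Let $\Omega_N=\{\|\nu^N-\nu\|_T\le\varepsilon\}$. By Theorem \ref{LLN}, $\PP(\Omega_N)\to1$. On $\Omega_N$, Taylor's formula gives for $r\le T$
\begin{align*}
\big\|\sqrt N[b(\nu^N_r)-b(\nu_r)]\big\|&\le C\|\eta^N_r\|,\\
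\big\|\sqrt N[b(\nu^N_r)-b(\nu_r)]-Db(\nu_r)\eta^N_r\big\|&\le CN^{-1/2}\|\eta^N_r\|^2 .
\end{align*}
The first bound, \eqref{etaN} and Gronwall's lemma give $\|\eta^N\|_T\le C\|\xi^N\|_T$. The second then shows that $\eta^N=\xi^N+\rho^N+\mathcal A\eta^N$, with $\|\rho^N\|_T\le CN^{-1/2}\|\xi^N\|_T^2$. Therefore
\[
\|\eta^N-\Lambda\xi^N\|_T=\|\Lambda\rho^N\|_T\le\frac C{\sqrt N}\|\xi^N\|_T^2\qquad\text{on }\Omega_N .
\]
By Proposition \ref{tail}, the right side tends to $0$ in probability. Proposition \ref{weak}, 2) yields $\eta^N\Rightarrow\eta$.\qed

\section{The cases $\gamma>0$ and $\gamma=0$}\label{secBEP}

We check that the theorems of \cite{BEP} are contained in ours. The numbering is that of the arXiv version.

Take $\Phi=(\varphi,0,0)$ and $\Phi=(0,\varphi,0)$ in \eqref{pde}. Since $\bar\nu_t=\mu_t$, we get the equations for $(\mu^S,\mu^I)$ found in \cite{BEP}. Almost sure locally uniform convergence implies convergence in probability in the Skorokhod space. So Theorem \ref{LLN} contains their Theorem 5.6 ($\gamma>0$) and Theorem 7.1 ($\gamma=0$).

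Next, \eqref{Q}, \eqref{gauss} and polarization give
\begin{align*}
\langle(W^1,\varphi)\rangle_t&=\int_0^t\big[\beta(\Gamma(\nu_r),\varphi^2)+2\gamma(\mu^S_r,|\nabla\varphi|^2)\big]dr,\\
\langle(W^2,\psi)\rangle_t&=\int_0^t\big[\beta(\Gamma(\nu_r),\psi^2)+2\gamma(\mu^I_r,|\nabla\psi|^2)+\alpha(\mu^I_r,\psi^2)\big]dr,\\
\langle(W^1,\varphi),(W^2,\psi)\rangle_t&=-\beta\int_0^t(\Gamma(\nu_r),\varphi\psi)\,dr,\\
\langle(\overline W,\varphi)\rangle_t&=2\gamma\int_0^t(\mu_r,|\nabla\varphi|^2)\,dr .
\end{align*}
These are the brackets of \cite{BEP}, and \eqref{U}, \eqref{V} are their equations (6.10), (6.11). Convergence in $D(\R_+,(H^{-\sigma})^3)$ implies convergence in the product of the three Skorokhod spaces. Hence Theorem \ref{CLT} with $\gamma>0$ and $2<\sigma<3$ gives their main Theorem 6.14, together with Theorem 6.6 on $Z^N$. With $\gamma=0$ and $1<\sigma<2$ it gives their Theorem 7.3.

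\begin{rmq}
If $k\in C^3$, as in \cite{BEP}, then $\|Ka\|_{C^3}\le C|a|_{TV}$. So $G^I_t$, $G^S_t$ and $G^{S,I}_t$ are bounded on $H^3$, uniformly in $t$. Gronwall's lemma, applied to the mild form, then extends the uniqueness for \eqref{U}--\eqref{Zeq} to $C(\R_+,(H^{-3})^3)$. Under (H2) alone, the same argument works with $2$ in place of $3$.
\end{rmq}

\begin{rmq}
The range $\sigma>1$ is exactly the one in which Dirac masses belong to $H^{-\sigma}$. The restriction $\sigma>2$ in \cite{BEP} is the one needed by $W$ when $\gamma>0$. It disappears here because only $\xi^N$, and never $M^N$, is estimated in $\HH$.
\end{rmq}

\section{Appendix}

It remains to prove the mapping property of $K$ used in Lemma \ref{smooth}.

\begin{lem}\label{kernel}
Under (H2), $K$ extends to a bounded symmetric operator from $H^{-s}$ to $H^s$, for every $s\le5/4$.
\end{lem}

\begin{proof}
By \eqref{range}, $\kappa(z)=k(|z|^2)$ is an even $C^2$ function on $\R^2$, supported in $\{|z|\le1/2\}$, and $K(x,y)=\sum_{l\in\Z^2}\kappa(x-y-l)$. Hence $K$ is $C^2$, and $Ke_n=\hat\kappa(n)e_n$ with $\hat\kappa(n)=\int_{\R^2}\kappa(z)e^{-2\pi in\cdot z}dz$. It is enough to show that $\hat\kappa(n)=O(|n|^{-5/2})$.

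If $k\in C^3$, three integrations by parts already give $O(|n|^{-3})$. If $k$ is only $C^2$, write $\Delta\kappa(z)=h(|z|)$, where $h(r)=4k'(r^2)+4r^2k''(r^2)$ is bounded. Integrating by parts twice and passing to polar coordinates,
\[
-4\pi^2|n|^2\hat\kappa(n)=2\pi\int_0^{1/2}h(r)J_0(2\pi|n|r)\,r\,dr .
\]
The Bessel function $J_0$ satisfies $|J_0(x)|\le Cx^{-1/2}$ for $x>0$ (see \cite[Appendix B]{Gr}), so the right side is $O(|n|^{-1/2})$.
\end{proof}

\end{document}
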